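\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\B}{\mathbf B}
\newcommand{\ia}{\mathfrak a}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{On the representation theory of braids inside the algebra of braids and ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryom-Hansen found a basis and the irreducible representations of the generic algebra of braids and ties. We solve both problems for the subalgebra generated by the braids alone, for every finite Coxeter group, every field and all nonzero parameters. In type $A$ with $u\neq 0,\pm1$ we also give generators for the annihilator of the tensor space in the braid group algebra. They involve at most four strands, and three strands do not suffice.
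\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how much of the representation theory of the algebra of braids and ties $\E_n(u)$ is carried by the braids alone. Aicardi and Juyumaya [AJ] extracted $\E_n(u)$ from the Yokonuma-Hecke algebra. It is generated by braids $T_i$ and idempotents $E_i$, the ties, with quadratic relation
$$T_i^2=1+(u-1)E_i(1+T_i).$$
Working over $\C(u)$, Ryom-Hansen [RH1] constructed a faithful tensor module $V^{\otimes n}$ and a basis for it. He then proved that its simple modules are certain Specht modules $S(\Lambda)$. Here $\Lambda$ is a set of triples $(\lambda^s,m_s,\mu^s)$, where the $\lambda^s$ are distinct partitions, $\mu^s\vdash m_s$ and $\sum_s m_s|\lambda^s|=n$.

\medskip
The algebra itself is by now well understood. Banjo [Ba] proved that it is generically semisimple. Espinoza and Ryom-Hansen [ERH] showed that it is cellular and is a sum of matrix algebras over wreath products. Its Clifford theory, Schur-Weyl duality and grading are treated in [JP], [LP] and [RH2]. Marin [M1] defined a version $\E_W$ for every Coxeter group $W$, whose structure for finite $W$ is given in [M2] and [GHM].

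\medskip
Much less is known about the subalgebra $\CC_W$ generated by the braids. It depends on the two eigenvalues $a,b$ of a tied crossing. Marin showed that $\CC_W=\E_W$ for generic $a,b$. This fails for the original generators $T_i$, where $(a,b)=(u,-1)$. For these he found that the algebra on three strands is generically semisimple of dimension $20$, gave a presentation of it, and obtained computational evidence for the dimensions $217$ and $3364$ on four and five strands. Morton-Ferguson [MF] proved a dimension formula in type $A$ for generic $u$. He also identified this algebra with the algebra of symplectic Fourier transforms on the basic affine space, whose relations Polishchuk [P] had asked for. We know of no presentation and no classification of simple modules beyond three strands.

\medskip
Our main results, theorems \ref{basis} and \ref{classification}, give a basis of $\CC_W$ and classify its simple modules for \emph{every finite Coxeter group, every field and all nonzero parameters}. The simple $\CC_W$-modules are the restrictions of an explicit subset of the simple $\E_W$-modules. When $a^2\neq1\neq b^2$ the subset is everything, and in type $A$ one gets back the dimension formula and the classification of [RH1]. For the generators $T_i$ of [RH1], the classification there is sharpened as follows.

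\medskip
\emph{The $S(\Lambda)$ in which no $\lambda^s$ is a column of length at least two are simple and pairwise nonisomorphic already for the braid group. Every other $S(\Lambda)$ restricts to a direct sum of these, with multiplicities given by plethysm.}

\medskip
In theorem \ref{presentation} we moreover find all relations satisfied by the braid group on $V^{\otimes n}$ when $u\neq0,\pm1$. They follow from a cubic relation, two relations on three strands and two on four strands. The number four is optimal. Together with [MF], this answers Polishchuk's question in type $A$ by a presentation.

\medskip
The paper is organized as follows. Section 2 contains the definitions and the known structure of $\E_W$. In section 3 we construct the basis. Section 4 is devoted to the tensor space. Section 5, which is independent of section 4, gives the classification. In the last section we list what remains open.

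\section{Definition of $\E_W$ and $\CC_W$}

Let $k$ be a field and $(W,S)$ a finite Coxeter system. The letters $G,G'$ denote reflection subgroups of $W$, the trivial group included. For each reflection $r$ fix $a_r,b_r\in k^\times$, depending only on the conjugacy class of $r$, and put
$$q_{r,G}(X)=\begin{cases}(X-a_r)(X-b_r)&\text{if } r\in G,\\ X^2-1&\text{if } r\notin G.\end{cases}$$
Let $\E_W$ be the $k$-algebra with generators $T_s$ $(s\in S)$ and $1_G$, and relations
$$\begin{array}{ll}
(E1)&\text{the $1_G$ are orthogonal idempotents with sum }1,\\
(E2)&\text{the $T_s$ satisfy the braid relations},\\
(E3)&T_s1_G=1_{sGs}T_s,\\
(E4)&q_{s,G}(T_s)1_G=0.
\end{array}$$
The ties are $E_r=\sum_{G\ni r}1_G$. For $(a_r,b_r)=(u_r,-1)$ this is the algebra of [M1], the $1_G$ being obtained from the products of ties by M\"obius inversion. For $W=S_n$ the groups $G$ are the Young subgroups $S_A$ of the set partitions $A$, and we get $\E_n(u)$; see also [RH2].

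Let $\B$ be the Artin group of $W$, with generators $\sigma_s$ and projection $\beta\mapsto\bar\beta$ onto $W$. As usual, $\sigma_w$ and $T_w$ are the products along a reduced word for $w$. We define $\CC_W$ as the image of
$$k\B\to\E_W,\qquad \sigma_s\mapsto T_s.$$
Rescaling the $T_s1_G$ with $s\in G$ shows that $\E_W$ depends only on the ratios $a_r/b_r$. The subalgebra $\CC_W$ depends on both parameters.

\medskip
The positive roots of $W$ determine positive roots and a set of simple reflections $S_G$ for $G$. Let $H(G)$ be the Hecke algebra of $(G,S_G)$, with basis $h_v$ $(v\in G)$ and relations $(h_t-a_t)(h_t-b_t)=0$. Let $D_G$ be the set of $d\in W$ that send all positive roots of $G$ to positive roots. Each $w\in W$ is uniquely of the form $dv$ with $d\in D_G$ and $v\in G$. For $d\in D_G$ and $G'=dGd^{-1}$ we have $D_{G'}d=D_G$ and $dS_Gd^{-1}=S_{G'}$. We write the resulting isomorphism $H(G')\to H(G)$ as $h'\mapsto d^{-1}h'd$. An element $s\in S$ lies in $S_G$ if $s\in G$, and in $D_G$ otherwise.

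The next lemma is known from [M1], [ERH], [M2] and [GHM]. We include a proof of the form that we need.

\begin{lemma}\label{structure}
The map $T_{dv}1_G\mapsto d\,h_v$ identifies $\E_W$ with $\bigoplus_G\bigoplus_{d\in D_G}d\,H(G)$. Here, for $h\in H(G)$ and $h'\in H(G')$, the product $(d'h')(dh)$ is $d'd\cdot(d^{-1}h'd)h$ if $G'=dGd^{-1}$, and zero otherwise.
\end{lemma}

\begin{proof}
Send $1_G$ to the unit of $H(G)$. Send $T_s1_G$ to $s\cdot 1$ if $s\notin G$, and to $h_s$ if $s\in G$. Then $(E1)$, $(E3)$ and $(E4)$ hold.

We claim that the product along any reduced word for $w=dv$, times $1_G$, is $d\,h_v$. Assume this for $w$ and let $\ell(sw)>\ell(w)$. If $s\notin dGd^{-1}$, then $sd\in D_G$ and the claim follows for $sw$. Otherwise $t=d^{-1}sd\in S_G$ and $sw=d(tv)$. The root $v^{-1}\alpha_t=w^{-1}\alpha_s$ is positive, so $h_th_v=h_{tv}$ and the claim follows again.

The claim gives $(E2)$. Finally, the $T_w1_G$ span $\E_W$, since their span is stable under the generators, and they are sent to a basis.
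\end{proof}

In a braid word $\beta'\sigma_s^{\pm1}\beta$, we call $r=\bar\beta^{-1}s\bar\beta$ the \emph{label} of the displayed letter. By induction on the word, $\beta1_G=dh$ with $\bar\beta\in dG$ and $h\in H(G)$, and
\begin{equation}\label{letter}
\sigma_s^{\pm1}\beta1_G=\begin{cases}(sd)\,h&\text{if }r\notin G,\\ d\,h_t^{\pm1}h&\text{if }r\in G.\end{cases}
\end{equation}
In the second case $t=d^{-1}sd\in S_G$ is conjugate to $r$ in $G$.

\begin{lemma}\label{skein}
The annihilator of $1_G$ in $k\B$ is spanned by the elements $\beta'q_{r,G}(\sigma_s)\beta$, where $\beta,\beta'\in\B$, $s\in S$ and $r=\bar\beta^{-1}s\bar\beta$. We call these the skein elements of $G$.
\end{lemma}

\begin{proof}
They span a left ideal that kills $1_G$. Modulo this ideal the span of the $\sigma_w$ is stable under all $\sigma_s^{\pm1}$, so it is everything. By lemma \ref{structure} the $\sigma_w1_G$ are linearly independent.
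\end{proof}

\section{A basis for $\CC_W$}

We shall filter $\CC_W$ by reflection subgroups and describe the layers by ideals $J(G)$ of $H(G)$.

A \emph{class} of $G$ is an equivalence class $K\subseteq S_G$ for conjugacy in $G$. Equivalently, it is a connected component of the graph formed by the odd edges of the Coxeter diagram. Put $\tau_t=h_t^2-1$. The $h_t$ with $t\in K$ are conjugate, so each $\tau_t$ with $t\in K$ generates the same two-sided ideal $\ia_K$. Define
$$J(G)=\bigcap_K\ia_K^{\,|K|},\qquad J(1)=k,\qquad j(G)=\dim J(G).$$

Let $a,b$ be the parameters of $K$. We call $K$, or its parameters,
\begin{itemize}
\item \emph{regular} if $a^2\neq1\neq b^2$. Then $\tau_t$ is invertible and $\ia_K=H(G)$.
\item \emph{trivial} if $(X-a)(X-b)=X^2-1$. Then $\ia_K=0$.
\item \emph{singular} otherwise. We may then assume that $b=\pm1$ and $a+b\neq0$, and we have $\tau_t=(a+b)(h_t-b)$.
\end{itemize}
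A singular class is \emph{exceptional} if $a=b$ and $|K|\geq2$. In that case we choose $t_K\in K$ commuting with $S_G\setminus K$. This is possible because $K$ is either a whole component of the diagram, or one side of the double bond in type $B$ or $F_4$, where we take the node farthest from that bond.

For singular $K$, define an algebra endomorphism $\pi_K$ of $H(G)$ that fixes the $h_t$ with $t\notin K$. It sends all $h_t$ with $t\in K$ to $h_{t_K}$ if $K$ is exceptional, and to $b$ otherwise. It is well defined because the braid relations between different classes have even length. The $\pi_K$ are commuting idempotent maps.

\begin{lemma}\label{ideal}
(a) If $K$ is singular, then $\ker\pi_K=\ia_K^{|K|}$.

(b) The ideal $J(G)$ is spanned by the products $x_0\tau_{t_1}x_1\cdots\tau_{t_m}x_m$, where $x_i\in H(G)$ and $t_1,\dots,t_m$ is an enumeration of $S_G$.
\end{lemma}

\begin{proof}
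(a) The kernel is generated by the elements $\delta_t=h_t-\pi_K(h_t)$ with $t\in K$. If $K$ is not exceptional, it is therefore $\ia_K$. In that case either $|K|=1$, or $a\neq b$ and $(h_t-b)^2=(a-b)(h_t-b)$ gives $\ia_K^2=\ia_K$.

Let $K$ be exceptional. In the image of $\pi_K$ the element $h_{t_K}-b$ is central with square zero. Hence $\ia_K^{|K|}\subseteq\ker\pi_K$. Conversely, modulo $\ia_K^{|K|}$ the elements $bh_t\in1+\ia_K$, $t\in K$, generate a nilpotent group. They are conjugate in this group, so its abelianization is cyclic. The group is then cyclic, and the generators are equal. Thus $\delta_t\in\ia_K^{|K|}$.

(b) The products in question lie in $J(G)$. For the converse, it is enough to show that $J(G)$ lies in the sum of the products of all the $\ia_K^{|K|}$, taken in all orders. We may assume that no class is trivial, and we may ignore the regular classes. By (a), $J(G)$ is the image of $\prod_K(1-\pi_K)$, the product being over the singular classes.

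Expand a monomial in the generators by writing $h_t=\pi_K(h_t)+\delta_t$ for $t$ in a singular class $K$. A term of the expansion is killed by $\pi_K$ if it contains a $\delta_t$ with $t\in K$, and is fixed by $\pi_K$ otherwise. So $\prod_K(1-\pi_K)$ retains exactly the terms that contain a $\delta_t$ from every singular class. These lie in the required products.
\end{proof}

The lemma makes $j(G)$ explicit. It is zero if some class is trivial, and it is multiplicative over the irreducible components of $G$. Put $c_K=0$ for $K$ regular, $c_K=2$ for $K$ exceptional, and $c_K=1$ for the other singular classes. For irreducible $G$ without trivial classes, inclusion-exclusion for the $\pi_K$ gives
\begin{equation}\label{jG}
j(G)=\begin{cases}|G|-c_K&\text{for one class }K,\\
|G|-c_K|\langle L\rangle|-c_L|\langle K\rangle|+c_Kc_L&\text{for two classes }K,L.\end{cases}
\end{equation}

The next two lemmas bound the layers of $\CC_W$ from below and from above.

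\begin{lemma}\label{lower}
For each $y\in J(G)$ there is $\hat y\in\CC_W$ such that $\hat y1_G=y$, and $\hat y1_{G'}=0$ unless $G\subseteq G'$.
\end{lemma}

\begin{proof}
We may assume that no class is trivial. Let $C$ be the closed fundamental chamber of $W$. The closed fundamental chamber of $G$ is the union of the $d^{-1}C$ with $d\in D_G$, so each of its walls is a wall of some $d^{-1}C$. Hence every $t\in S_G$ is of the form $d^{-1}sd$ with $d\in D_G$ and $s\in S$. Put $\rho_t=T_d^{-1}T_sT_d$. Then $\rho_t1_G=h_t$ by (\ref{letter}).

If $t\in G'$, then $\rho_t$ commutes with $1_{G'}$. If $t\notin G'$, then $(\rho_t^2-1)1_{G'}=1_{G'}(\rho_t^2-1)=0$. Thus every element of $\tau_tk[h_t]$ has a lift in $(\rho_t^2-1)k[\rho_t]$, and this lift commutes with all $1_{G'}$ and kills those with $t\notin G'$.

Since no class is trivial, $h_t\in k+\tau_tk[h_t]$. By lemma \ref{ideal}(b), $y$ is therefore a linear combination of products of elements of the spaces $\tau_tk[h_t]$, with every $t\in S_G$ occurring in each product. Lifting each factor gives $\hat y$.
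\end{proof}

\begin{lemma}\label{upper}
Suppose that $x\in k\B$ satisfies $x1_{G'}=0$ for all $G'\subsetneq G$. Then $x1_G\in\bigoplus_{d\in D_G}d\,J(G)$.
\end{lemma}

\begin{proof}
Fix a class $K$. We must show that $x1_G\in\bigoplus_dd\,\ia_K^{|K|}$. Let $R_K$ be the set of $G$-conjugates of elements of $K$. Let $\theta:G\to\langle K\rangle$ be the homomorphism that fixes $K$ and kills $S_G\setminus K$. It sends the elements of $R_K$ to reflections and the other reflections of $G$ to $1$. The latter thus generate a reflection subgroup $N\subsetneq G$ that is disjoint from $R_K$.

Consider the map of left $k\B$-modules
$$\varphi:k\B\to\bigoplus_dd\,\bigl(H(G)/\ia_K\bigr),\qquad\beta\mapsto\beta1_G.$$
It kills the skein elements of $N$. Indeed, those with label outside $R_K$ are also skein elements of $G$. For a label in $R_K$, formula (\ref{letter}) gives $(\sigma_s^2-1)\beta1_G=d\,\tau_th$ with $t\in K$. Lemma \ref{skein} now gives $\varphi(x)=0$. This settles the case where $K$ is not exceptional, since then $\ia_K^{|K|}=\ia_K$.

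Let $K$ be exceptional. For a reflection $z$ of $\langle K\rangle$, put
$$R_z=R_K\cap\theta^{-1}(z),\qquad G_z=\langle N,R_z\rangle.$$
Since $\theta(G_z)=\{1,z\}$, the reflections of $G_z$ are those of $N$ together with $R_z$, and $G_z$ normalizes $R_z$. Moreover $G_z\neq G$, because $|K|\geq2$. Let $m_z(\beta)$ be the sum of the exponents of the letters of $\beta$ whose labels lie in $R_z$. It is independent of the word, since the two sides of a braid relation carry the same labels.

Identify $H(G)/\ia_K$ with the subalgebra generated by the $h_t$ with $t\notin K$. Write $h_{t_K}=b(1+\varepsilon)$, so that $\varepsilon^2=0$. Applying $\pi_K$ to the coefficients in (\ref{letter}) gives
$$\pi_K(\beta1_G)=\varphi(\beta)+\sum_z\varphi_z(\beta)\,\varepsilon,\qquad\text{where }\varphi_z(\beta)=m_z(\beta)\varphi(\beta).$$
Extend $\varphi_z$ linearly. By lemmas \ref{skein} and \ref{ideal}(a), it remains to show that $\varphi_z$ kills the skein elements of $G_z$. Consider the braids $\beta'\sigma_s^i\beta$ for $i=0,1,2$, and put $r=\bar\beta^{-1}s\bar\beta$ and $m=m_z(\beta'\beta)$.

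If $r\notin G_z$, inserting $\sigma_s^2$ changes neither $\varphi$ nor $m_z$, as required. If $r\in G_z$, inserting $\sigma_s^i$ conjugates the labels in $\beta'$ by $r^i$, which preserves $R_z$. For $r\in N$, the value of $m_z$ is then $m$ for all $i$, and we use the skein relation for $\varphi$. For $r\in R_z$ we get
$$\varphi_z(\beta'\sigma_s^i\beta)=(m+i)\,b^i\,\varphi(\beta'\beta),$$
and so $\varphi_z$ kills $\beta'(\sigma_s-b)^2\beta$.
\end{proof}

\begin{Thm}\label{basis}
Let $G$ run over the reflection subgroups of $W$, $d$ over $D_G$, and $y$ over a basis of $J(G)$. Then the elements $T_d\,\hat y$ form a basis of $\CC_W$. In particular,
$$\dim\CC_W=\sum_G[W:G]\,j(G),$$
and $\CC_W=\E_W$ if and only if all parameters are regular.
\end{Thm}

\begin{proof}
List the reflection subgroups as $G_1,G_2,\dots$, so that each comes after its proper subgroups. Let $F_i$ be the set of $x\in\CC_W$ with $x1_{G_l}=0$ for all $l<i$. By lemmas \ref{lower} and \ref{upper}, the map $x\mapsto x1_{G_i}$ sends $F_i$ onto $\bigoplus_dd\,J(G_i)$. Its kernel is $F_{i+1}$. This gives the basis and the dimension. By (\ref{jG}), we have $j(G)=|G|$ for all $G$ exactly when all parameters are regular.
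\end{proof}

We write $\CC_n$ and $\B_n$ when $W=S_n$. Summing over set partitions gives the following.

\begin{Cor}\label{dimension}
For singular parameters,
$$\sum_{n\geq0}\dim\CC_n\,\frac{x^n}{n!^2}=\exp\Bigl(x+\frac{x^2}{4}+\sum_{m\geq3}\frac{m!-c}{m!^2}\,x^m\Bigr),$$
where $c=1$ if $a\neq b$, and $c=2$ if $a=b$.
\end{Cor}

Take $(a,b)=(u,-1)$ with $u\neq\pm1$. For $n=2,\dots,6$ we get $3,20,217,3364,71098$. Thus the generic dimension found in [MF] persists over every field and at every such $u$. In types $B_2$, $G_2$ and $D_4$ the dimensions are $33$, $86$ and $7491$. At $u=-1\neq1$ the type $A$ sequence drops to $3,19,200,\dots$.

\section{The tensor space}

In this section $W=S_n$ and $(a,b)=(u,-1)$, with $u\neq0,\pm1$. Let $V$ have basis $v_i^j$, $1\leq i,j\leq n$. Following [RH1], let $T$ act on $v\otimes v'=v_i^j\otimes v_{i'}^{j'}$ by
$$T(v\otimes v')=\begin{cases}v'\otimes v&\text{if }j\neq j'\text{ or }i<i',\\
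u\,v\otimes v'&\text{if }j=j',\ i=i',\\
u\,v'\otimes v+(u-1)\,v\otimes v'&\text{if }j=j',\ i>i'.\end{cases}$$
Let $1_{S_A}$ project onto the basis tensors whose equal upper indices define the set partition $A$. By [RH1, theorem 1], this makes $V^{\otimes n}$ an $\E_n(u)$-module; the relations are identities over $\mathbb Z[u^{\pm1}]$. On a tensor with lower indices $1,\dots,n$, the element $T_w$ acts as the permutation $w$. Hence the module is faithful, and the annihilator of $V^{\otimes n}$ in $k\B_n$ is the kernel of $k\B_n\to\CC_n$.

\medskip
No tie lies in $\CC_n$, but a tie attached to the $u$-eigenspace of a crossing does. Define elements of $k\B_n$ by
$$c_i=1+\sigma_i,\qquad p_i=\frac{\sigma_i^2-1}{u^2-1},\qquad f=\frac{p_1(\sigma_2-u\sigma_2^{-1})p_1}{u-1}.$$
Let $\widehat\CC_n$ be the quotient of $k\B_n$ by the following relations, omitting those that involve more than $n$ strands:
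$$\begin{array}{ll}
(B1)&\sigma_1p_1=up_1,\\
(B2)&fc_2=(1+u)p_1p_2,\qquad c_2f=(1+u)p_2p_1,\\
(B3)&[f,\sigma_3^2]=0,\qquad[\sigma_3f\sigma_3^{-1},\,p_1\sigma_2p_1]=0.
\end{array}$$
These relations hold in $\CC_n$. Indeed, $p_i$ maps to the idempotent $E_i(1+T_i)/(1+u)$, which commutes with all ties. The elements $p_1T_2^{\pm1}p_1$ are unchanged by multiplication by $E_2$, and $E_2(T_2-uT_2^{-1})=(u-1)E_2$. So $f$ maps to $p_1E_2$, which gives $(B2)$ and the first part of $(B3)$. Finally $\sigma_3f\sigma_3^{-1}$ maps to $p_1E_{(1,4)}$, and $E_{(1,4)}$ commutes with $T_2$.

Our aim is to prove that $\dim\widehat\CC_n\leq\dim\CC_n$. From now on we calculate in $\widehat\CC_n$, where the $p_i$ are idempotents by $(B1)$.

\medskip
By [FRZ], a braid centralizes $\sigma_1$ if and only if it is a power of $\sigma_1$ times a braid obtained by doubling the first strand of an $(n-1)$-braid whose permutation fixes $1$. Using the standard generators of the pure braid group, it follows that the braids that centralize $\sigma_1$ and whose permutation fixes $3$ are generated by
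$$\sigma_1,\quad X=\sigma_2\sigma_1^2\sigma_2,\quad\sigma_3X\sigma_3,\quad\sigma_3^2,\quad\sigma_4,\dots,\sigma_{n-1}.$$
All of these commute with $f$. This follows from $(B1)$, $(B3)$ and the fact that $\sigma_1^2X$ and $\sigma_3X\sigma_3$ centralize $\B_3$. For $j\notin\{i,i+1\}$ we may therefore define
$$f_{ij}=\beta f\beta^{-1},\qquad\text{where }\beta\sigma_1\beta^{-1}=\sigma_i\text{ and }\bar\beta(3)=j.$$
We also put $f_{ij}=p_i$ for $j\in\{i,i+1\}$. Then $\sigma_if_{ij}=f_{ij}\sigma_i=uf_{ij}$, and
\begin{equation}\label{equivariance}
\beta\sigma_i\beta^{-1}=\sigma_l\quad\Longrightarrow\quad\beta f_{ij}\beta^{-1}=f_{l,\bar\beta(j)}.
\end{equation}

\begin{lemma}\label{ties}
(a) For fixed $i$, the $f_{ij}$ are commuting idempotents.

(b) Let $|i-l|=1$, and let $m$ be the element of $\{l,l+1\}\setminus\{i,i+1\}$. Then $f_{im}c_l=(1+u)p_ip_l$ and $c_lf_{im}=(1+u)p_lp_i$.

(c) If $|i-l|=1$ and $j\notin\{i,i+1,l,l+1\}$, then $f_{ij}p_l=p_if_{lj}$.

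(d) If $|i-l|>1$, then $p_lf_{il}=p_lf_{i,l+1}$.
\end{lemma}

\begin{proof}
By (\ref{equivariance}) we may take $i=1$ in (a), (b) and (c), and conjugate the other strands involved to positions $3$ and $4$. Part (b) is then $(B2)$.

By $(B1)$ and $(B2)$ we have $fc_2(\sigma_2-u)=0$, that is, $f(\sigma_2-u\sigma_2^{-1})=(u-1)f$. Hence $f^2=f$. Put $g=p_1\sigma_2p_1$. The element $f_{14}$ commutes with $g$ by $(B3)$, and with $X$ by (\ref{equivariance}). Since $p_1\sigma_2^{-1}p_1=u^2gX^{-1}$, it commutes with $f=f_{13}$. This proves (a).

For (c), multiply $f_{14}p_2$ and $p_1f_{24}$ on the right by $\sigma_1\sigma_2$. The results are $uf_{14}g$ and $ugf_{14}$, which are equal.

For (d), note that $p_l$ commutes with $f_{il}$ by (\ref{equivariance}). Hence
$$p_lf_{i,l+1}=p_l\sigma_lf_{il}\sigma_l^{-1}=uf_{il}p_l\sigma_l^{-1}=p_lf_{il}.\qedhere$$
\end{proof}

Let $I$ be an interval of strands and $\B_I$ its braid group. For $\{i,i+1\}\subseteq I$ put
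$$y_i=y_i^I=(1+u)\prod_{j\in I}f_{ij},\qquad M_I=\sum_iy_i^I\,k\B_I.$$
If $|I|=1$ we put $M_I=k$. The space $M_I$ lies in the image of $k\B_I$.

\begin{lemma}\label{block}
Let $|I|\geq2$. Then $y_ic_l=c_iy_l$ for all $\sigma_i,\sigma_l\in\B_I$. The space $M_I$ is stable under $\B_I$ on both sides, and $\dim M_I\leq|I|!-1$.
\end{lemma}

\begin{proof}
The identity is clear for $i=l$. Let $|i-l|=1$. Let $F_i$ be $p_i$ times the product of the $f_{ij}$ with $j\in I\setminus\{i,i+1,l,l+1\}$, and define $F_l$ likewise. Repeated use of lemma \ref{ties}(c) gives $F_ip_l=p_iF_l$. By lemma \ref{ties}(b),
$$y_ic_l=(1+u)^2F_ip_l=(1+u)^2p_iF_l=c_iy_l.$$
From (\ref{equivariance}) we have $\sigma_i\sigma_ly_i=y_l\sigma_i\sigma_l$. Expanding this with $\sigma=c-1$ and using the case just proved, we get
\begin{equation}\label{fox}
y_ic_lc_i-uy_i=y_lc_ic_l-uy_l\qquad\text{for }|i-l|=1.
\end{equation}

Next consider three consecutive indices, which we write as $1,2,3$. The braid relation reads $c_2c_3c_2-c_2\sigma_2=c_3c_2c_3-c_3\sigma_3$. Multiply it on the left by $y_1$, which commutes with $c_3$. The adjacent case gives
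$$c_1(y_2c_3c_2-uy_2)=c_1y_3c_2c_3-y_1c_3\sigma_3.$$
By (\ref{fox}) this says that $y_1c_3\sigma_3=uc_1y_3$, so $y_1c_3=c_1y_3$. For $l\geq i+2$, conjugation by $\sigma_l\sigma_{l+1}$ takes the identity for $(i,l)$ to the one for $(i,l+1)$. The identity for $(l,i)$ is the same one, because its factors commute.

It follows that $M_I=\sum_ik\B_I\,y_i$ is stable on both sides. Moreover $y_ic_l(\sigma_l-u)=c_iy_l(\sigma_l-u)=0$, so $M_I$ is a right module for the Hecke algebra of the interval $I$. This algebra is presented by $c_i^2=(1+u)c_i$, by $c_ic_l=c_lc_i$ for $|i-l|>1$, and by $c_ic_lc_i-uc_i=c_lc_ic_l-uc_l$ for $|i-l|=1$.

As in Fox's description of an augmentation ideal, we adjoin a vector $\omega$ and set $\omega c_i=y_i$. The three relations hold on $\omega$: the second because $y_ic_l=c_iy_l=y_lc_i$, and the third by (\ref{fox}). So $k\omega\oplus M_I$ is a cyclic module for the Hecke algebra and has dimension at most $|I|!$.
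\end{proof}

\begin{lemma}\label{merge}
Let $I$ end at $m$ and let $I'$ start at $m+1$. Then $p_mM_IM_{I'}$ and $M_IM_{I'}p_m$ are contained in $M_{I\cup I'}$.
\end{lemma}

\begin{proof}
Put $I^+=I\cup\{m+1\}$ and $I^-=\{m\}\cup I'$. We claim that
$$(1+u)\,p_my_i^I=y_m^{I^+}c_i.$$
For $i=m-1$, the left side is $c_my_i^{I^+}$ by lemma \ref{ties}(b), and lemma \ref{block} applies. For $i<m-1$, parts (a) and (d) of lemma \ref{ties} give $p_my_i^I=p_my_i^{I^+}$. We then write $p_m=(\sigma_m-1)c_m/(u^2-1)$ and again apply lemma \ref{block}.

Thus $p_mM_I\subseteq y_m^{I^+}k\B_I$, and this also holds if $|I|=1$. Symmetrically, $p_mM_{I'}\subseteq y_m^{I^-}k\B_{I'}$. Since $y_m^{I^+}=y_m^{I^+}p_m$ and $\B_I$ commutes with $M_{I'}$, we get
$$p_mM_IM_{I'}\subseteq y_m^{I^+}y_m^{I^-}k\B_{I\cup I'}=y_m^{I\cup I'}k\B_{I\cup I'}\subseteq M_{I\cup I'}.$$
Reversal of braid words is an antiautomorphism of $\widehat\CC_n$. It fixes $f$ and hence, by (\ref{equivariance}), every $f_{ij}$. So it preserves each $M_I$, and the second inclusion follows.
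\end{proof}

\begin{Thm}\label{presentation}
Let $u\neq0,\pm1$. The annihilator of $V^{\otimes n}$ in $k\B_n$ is generated by the relations $(B1)$, $(B2)$ and $(B3)$. For $n\geq4$ it is not generated by its intersection with $k\B_3$.
\end{Thm}

\begin{proof}
For a division $\alpha$ of the strands into intervals $I_1,\dots,I_r$, put $M_\alpha=M_{I_1}\cdots M_{I_r}$. Let $\B_\alpha$ and $S_\alpha$ be the corresponding parabolic subgroups. Let $Z_r$ be the ideal generated by the $M_\alpha$ with at most $r$ intervals, so that $Z_0=0$ and $Z_n=\widehat\CC_n$. A \emph{block braid} $\gamma$ is one that moves the intervals of $\alpha$ as flat ribbons. By (\ref{equivariance}) it satisfies $\gamma M_\alpha\gamma^{-1}=M_{\alpha'}$, where $\alpha'$ is the rearranged division.

Let $\alpha$ have $r$ intervals. We claim that $M_\alpha+Z_{r-1}$ is stable under pure braids on both sides. The pure braid group is generated by the full twists $A_{jl}$ of two strands along an arc passing above the intermediate strands. If $j$ and $l$ lie in one interval, then $A_{jl}\in\B_\alpha$ and lemma \ref{block} applies. Otherwise, slide $j$ and $l$ along the arc to the ends of their intervals by some $\delta\in\B_\alpha$. Then bring the two intervals together along the arc by a block braid $\gamma$. This gives
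$$A_{jl}=(\gamma\delta)^{-1}\sigma_m^2(\gamma\delta),$$
where $m$ and $m+1$ lie in different intervals of $\alpha'$. By lemma \ref{merge}, both $(A_{jl}-1)M_\alpha$ and $M_\alpha(A_{jl}-1)$ lie in $Z_{r-1}$. This proves the claim.

Modulo $Z_{r-1}$, the space $M_\alpha$ is thus stable on both sides under all braids with permutation in $S_\alpha$. Using block braids, we see that $M_A=\beta M_\alpha\beta^{-1}$ depends, modulo $Z_{r-1}$, only on the set partition $A=\bar\beta(\alpha)$. Likewise $\beta'M_A$ depends only on $A$ and the coset $\bar\beta'S_A$. These spaces span $Z_r/Z_{r-1}$. Lemma \ref{block} and theorem \ref{basis} now give
$$\dim\widehat\CC_n\leq\sum_A[S_n:S_A]\prod_{I\in A,\ |I|\geq2}(|I|!-1)=\dim\CC_n.$$
So the surjection $\widehat\CC_n\to\CC_n$ is an isomorphism.

By the case $n=3$, the second statement amounts to saying that $(B1)$ and $(B2)$ do not imply $(B3)$. We may adjoin $\sqrt u$ to $k$. Consider the Birman-Murakami-Wenzl algebra on $n$ strands at the parameters of $O(2)$, with braid generators multiplied by $\sqrt u$. Its cup-cap generators $e_i$ satisfy
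$$\sigma_i-u\sigma_i^{-1}=(u-1)(1-e_i),\quad\sigma_ie_i=e_i,\quad\sigma_2\sigma_1e_2=ue_1e_2,\quad\sigma_2e_1e_2=u\sigma_1^{-1}e_2.$$
These relations give $(1+u)p_i=1+\sigma_i-e_i$, and hence $(B1)$. They also give $f=p_1(1-e_2)p_1$ and $c_2p_1e_2=e_2$. Therefore $c_2f=(c_2-e_2)p_1=(1+u)p_2p_1$, and the other half of $(B2)$ follows by reversal. On the other hand,
$$(1+u)^3[p_3,f]=\sigma_1e_2\sigma_3\sigma_1-\sigma_1\sigma_3e_2\sigma_1+(\text{tangles with at most two crossings}).$$
By [MW], one lift with minimal crossing number of each Brauer diagram gives a basis, and a tangle with at most two crossings is a combination of basis elements with at most two crossings. The two displayed tangles are minimal lifts of distinct diagrams with three crossings. So $[p_3,f]\neq0$, and $(B3)$ fails.
\end{proof}

\section{Classification of the irreducible representations}

We return to arbitrary $W$, $k$ and parameters. Put $U_G=D_G\cap N_W(G)$. By lemma \ref{structure}, $1_G\E_W1_G=H(G)\rtimes U_G$. The idempotents $1_G$ and $1_{G'}$ are conjugate if $G$ and $G'$ are, and otherwise $1_{G'}\E_W1_G=0$. The simple $\E_W$-modules are therefore
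$$L(G,X)=\E_W1_G\otimes_{H(G)\rtimes U_G}X,$$
where $G$ is taken up to conjugacy and $X$ is a simple $H(G)\rtimes U_G$-module.

If $Y$ is a simple $H(G)$-submodule of $X$, then $X=\sum_{d\in U_G}dY$. We call $L(G,X)$ \emph{reduced} if no $h_t^2$ with $t\in S_G$ acts as the identity on $Y$. This does not depend on $Y$, since $U_G$ permutes $S_G$.

\begin{Thm}\label{classification}
The reduced simple $\E_W$-modules remain simple and pairwise nonisomorphic on restriction to the Artin group. Every simple $\CC_W$-module is isomorphic to one of them. If $\E_W$ is semisimple, then so is $\CC_W$.
\end{Thm}

\begin{proof}
List the conjugacy classes of reflection subgroups as $\mathcal O_1,\mathcal O_2,\dots$, by nondecreasing order of the subgroups. The idempotents $z_i=\sum_{G\in\mathcal O_i}1_G$ are central in $\E_W$. Hence
$$\CC^i=\{x\in\CC_W\mid xz_l=0\text{ for }l<i\}$$
is a chain of ideals of $\CC_W$ descending to $0$. By lemmas \ref{lower} and \ref{upper}, multiplication by $z_i$ identifies $\CC^i/\CC^{i+1}$ with
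$$\mathcal J_i=\bigoplus_{G\in\mathcal O_i}\ \bigoplus_{d\in D_G}d\,J(G).$$
Since $dJ(G)d^{-1}=J(dGd^{-1})$, this is a two-sided ideal of the whole algebra $\E_W$.

Let $L=L(G,X)$ with $G\in\mathcal O_i$. Then $\mathcal J_iL\neq0$ if and only if $J(G)Y\neq0$. If some $\ia_K$ kills $Y$, so does $J(G)$. Otherwise $\ia_KY=Y$ for all $K$, and then $J(G)Y=Y$, because $J(G)$ contains a product of the $\ia_K$. Thus $\mathcal J_iL\neq0$ exactly when $L$ is reduced.

Suppose that $L$ is reduced. The vectors killed by $\mathcal J_i$ form a proper $\E_W$-submodule, which must be zero. So $\CC^iv=\mathcal J_iv=L$ for every $v\neq0$, and $L$ is simple over $\CC_W$. The index $i$ is recovered as the largest one with $\CC^iL\neq0$. The action of $e\in\E_W$ is then recovered from the formula
\begin{equation}\label{extend}
e(yv)=(ey)v\qquad\text{for }y\in\mathcal J_i.
\end{equation}
Hence nonisomorphic reduced modules have nonisomorphic restrictions.

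Conversely, let $M$ be a simple $\CC_W$-module, and take the largest $i$ with $\CC^iM\neq0$. Then $\mathcal J_i$ acts on $M$, and as before $\mathcal J_iv=M$ for every $v\neq0$. Fix such a $v$ and define an action of $\E_W$ by (\ref{extend}). It is well defined: if $yv=0$, then $\mathcal J_i(ey)v=(\mathcal J_ie)yv=0$, so $(ey)v=0$. This action extends that of $\CC_W$, and it makes $M$ a reduced simple $\E_W$-module.

Finally, if $\E_W$ is semisimple, then $\mathcal J_i$ has no nonzero nilpotent ideal. By induction on $i$, the radical of $\CC_W$ lies in every $\CC^i$, so it is zero.
\end{proof}

Let us spell this out for $W=S_n$. The algebras $H(G)\rtimes U_G$ are tensor products of wreath products $H_l\wr S_m$, where $H_l$ is the Hecke algebra on $l$ strands. The simple modules of $H_l$ and of $kS_m$ are absolutely simple over every field. Clifford theory therefore labels the simple modules of $\E_W$ by the sets of triples
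$$\Lambda=\{(Y^s,m_s,P^s)\},\qquad\sum_sl_sm_s=n.$$
Here the $Y^s$ are distinct simple $H_{l_s}$-modules with $l_s\geq1$, and $P^s$ is a simple $kS_{m_s}$-module with $m_s\geq1$. The module $X$ is induced from $\bigotimes_s\bigl((Y^s)^{\otimes m_s}\otimes P^s\bigr)$. Over $\C(u)$ we label $Y^s$ and $P^s$ by partitions and obtain the Specht modules $S(\Lambda)$ of [RH1].

\begin{Cor}
Over any field, the simple $\CC_n$-modules are classified by
\begin{itemize}
\item all $\Lambda$, if the parameters are regular;
\item the $\Lambda$ in which no $Y^s$ with $l_s\geq2$ is the one-dimensional module $h_t\mapsto b$, if they are singular;
\item the $\Lambda$ with all $l_s=1$, if they are trivial.
\end{itemize}
\end{Cor}

Now let $k=\C(u)$ and $(a,b)=(u,-1)$. Then $\CC_n$ is semisimple, and the excluded $Y^s$ are those labelled by columns $(1^l)$ with $l\geq2$. We write $s_\nu$ for a Schur function and $s_\mu[s_\nu]$ for plethysm.

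\begin{Cor}\label{plethysm}
Write $\Lambda=\Lambda'\sqcup\Lambda''$, where $\Lambda''$ consists of the triples $((1^l),m_l,\mu^l)$ with $l\geq1$. Define integers $c_\nu$ by $\prod_ls_{\mu^l}[s_{(1^l)}]=\sum_\nu c_\nu s_\nu$. Then the decomposition of $S(\Lambda)$ into simple $\B_n$-modules is
$$S(\Lambda)\cong\bigoplus_\nu S\bigl(\Lambda'\sqcup\{((1),|\nu|,\nu)\}\bigr)^{\oplus c_\nu},$$
where the last triple is omitted if $\Lambda''$ is empty.
\end{Cor}

\begin{proof}
The preimage of $S_p\times S_q$ in $\B_{p+q}$ maps to $\B_p\times\B_q$ by forgetting the crossings between the two sets of strands. For modules $P$ and $Q$ of $\B_p$ and $\B_q$, let $P\circ Q$ be the module induced from $P\otimes Q$ along this preimage.

As a $\B_n$-module, $L(S_A,X)$ is induced from the preimage of the normalizer of $S_A$. By (\ref{letter}), a braid in that preimage acts on $X$ only through its permutation of the blocks and the braids formed by the individual blocks. Since $\Lambda'$ and $\Lambda''$ share no $\lambda^s$, transitivity of induction gives $S(\Lambda)\cong S(\Lambda')\circ S(\Lambda'')$.

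Pure braids act trivially on $S(\Lambda'')$. It is the symmetric group module induced from the module $\bigotimes_l(\mathrm{sgn}^{\otimes m_l}\otimes S(\mu^l))$ of $\prod_lS_l\wr S_{m_l}$, where $S(\mu)$ is the ordinary Specht module. By [Mac, chapter I, appendix A], its Frobenius characteristic is $\prod_ls_{\mu^l}[s_{(1^l)}]$. Decompose it into the modules $S(\nu)$ and apply the product formula once more.
\end{proof}

We finish with two examples. For $n=3$ there are eight Specht modules, of which two are not reduced. The one with $\lambda^1=(1^3)$ restricts to the sign module of $S_3$. The one with $(\lambda^1,\lambda^2)=((1),(1^2))$ splits according to $s_{(1)}s_{(1^2)}=s_{(2,1)}+s_{(1^3)}$. This leaves dimension $30-1-9=20$, as in [M1]. For $n=4$ the simple $\CC_4$-modules, grouped by the block sizes of $A$, have dimensions
$$1,1,2,3,3;\qquad6,6;\qquad3,3;\qquad4,8;\qquad1,2,3,3.$$
Their squares add up to $217$, in agreement with corollary \ref{dimension}.

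\section{Questions}

Theorems \ref{basis} and \ref{classification} cover all finite Coxeter groups and all nonzero parameters, but theorem \ref{presentation} does not. We have no presentation of $\CC_n$ at $u=-1\neq1$. There the idempotents $p_i$ do not exist, and the dimension drops already on three strands.

\medskip
For other Coxeter groups, the natural analogue of theorem \ref{presentation} would say that the kernel of $k\B\to\CC_W$ is generated by relations from parabolic subgroups of rank at most three. We do not know whether this holds. Our proof uses that every reflection subgroup of $S_n$ is parabolic.

\medskip
Finally, one may ask for the composition factors of the nonreduced modules in all types and characteristics, extending corollary \ref{plethysm}. One may also ask for versions of our results for the complex reflection groups of [M2], where the chamber geometry behind lemma \ref{lower} is not available.

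\end{document}
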